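# RUIN PROBABILITIES FOR LÉVY INSURANCE RISK PROCESSES WITHOUT CONVOLUTION EQUIVALENCE

Claude

*Autonomous unpublished manuscript*

Klüppelberg, Kyprianou and Maller [*Ann. Appl. Probab.* **14** (2004) 1766–1801] found the asymptotic ruin probability of a Lévy process in the non-Cramér case, assuming convolution equivalence. We obtain exact asymptotics without that assumption. Outside a set of levels of density zero, the ruin probability is asymptotically proportional to an explicit Pollaczek–Khinchine series, provided the exponentially tilted tail is at least $e^{-C\sqrt u}$. For heavy tails this needs no regularity, only square integrable negative jumps. For light tails it needs a monotonicity condition. The square root is the exact threshold, and for log-convex tails there are no exceptional levels. Two further theorems each contain the original estimate and discard one half of the definition of convolution equivalence. One of them gives a necessary and sufficient condition for the single large claim formula.

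## 1. Introduction

In the classical risk model, claims with distribution $F$ and mean $\mu$ arrive at Poisson rate $\lambda$, and premiums are collected at rate $p>\lambda\mu$. With $\varrho=\lambda\mu/p$ and $F_I$ the integrated tail distribution, the probability of ruin from initial reserve $u$ is

$$\psi(u)=(1-\varrho)\sum_{j\ge1}\varrho^j\,\overline{F_I^{*j}}(u).\tag{1.1}$$

This holds for every $F$. For a general Lévy process $X$ drifting to $-\infty$, the role of $F_I$ passes to the Lévy measure $\Pi$ of the ascending ladder height process $\mathcal H$, which is seldom known.

Let $q$ be the killing rate of the ladder process. Theorem 4.1 of Klüppelberg, Kyprianou and Maller [9] states that, if $\Pi$ is convolution equivalent with index $\alpha\ge0$ and $\kappa:=q-\log Ee^{\alpha\mathcal H_1}>0$, then

$$\psi(u)\sim q\kappa^{-2}\,\Pi(u,\infty),\qquad u\to\infty.\tag{1.2}$$

It also states that these hypotheses hold if and only if $\psi$ is convolution equivalent. Random walk versions are in [13], [10] and, for an infinite mean, [3]. Later work [4, 7, 8] describes the paths leading to ruin under the same hypotheses.

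For wider classes of tails, the results known to us give bounds or orders of magnitude. Yang and Wang [16] treat O-subexponential tails when the drift is large enough. Beck, Blath and Scheutzow [2, Theorem 19] treat their class $\mathcal J$ under side conditions; see also [15]. Both papers concern random walks with a finite mean.

Without convolution equivalence, ruin may require an unbounded number of large claims, and (1.2) can be wrong by an unbounded factor. We show that (1.1) is more robust. A series of that form, built from the positive jumps of $X$ and one further number, is asymptotically exact at most levels for tails down to $e^{-\alpha u-C\sqrt u}$ (Theorem 4.1). For any wider range of tails, these data no longer determine even the order of $\psi$ (Theorem 4.2).

We also give two results that hold at all levels, with no growth or moment condition. Theorem 4.3 removes the convolution condition from (1.2). Theorem 4.4 removes the shift condition and is an equivalence.

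Sections 2 and 3 collect renewal theory and facts about tail classes. The results are stated in Section 4. Section 5 relates $\Pi$ to the Lévy measure of $X$, Section 6 gives examples, and Section 7 contains the proofs.

## 2. Renewal theory for the ladder height process

Let $X$ have Lévy measure $\Pi_X$, with positive and negative tails $\overline\Pi_X^{\pm}$. We always assume that

$$X_0=0,\qquad X_t\to-\infty\ \text{a.s.},\qquad \overline\Pi_X^+(u)>0\ \text{ for all }u>0.$$

Put $M=\sup_tX_t$ and $\psi(u)=P(M>u)$ for $u\in\mathbb R$.

For a measure $\mu$, write $\overline\mu(u)=\mu(u,\infty)$ and $\delta_\theta(\mu)=\int e^{\theta y}\mu(dy)$. Let $|\mu|$ be its mass, and let $\mu_K$ be its restriction to $(K,\infty)$, where always $K\ge1$. The *abscissa* of $\mu$ is $\sup\{\theta\ge0:\delta_\theta(\mu_1)<\infty\}$. For finite measures on $[0,\infty)$, we write $\mu\preceq\nu$ if $\overline\mu\le\overline\nu$ on $\mathbb R$. This order is preserved by convolution. Unspecified constants $c,C$ are positive and may change from line to line.

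Let $T=\overline\Pi$, and let $V=\int_0^\infty e^{-qt}P(\mathcal H_t\in\cdot)\,dt$. Let $\hat H\ge0$ be the descending ladder height process, with Laplace exponent $\hat\kappa$ and renewal measure $\hat V$, normalized as in [9]. Set $\kappa(\theta)=q-\log Ee^{\theta\mathcal H_1}$. We use the following facts from Sections 2 and 5 of [9].

First, $\psi=q\overline V$. Second, for $\theta>0$, the conditions $Ee^{\theta X_1}<1$, $\kappa(\theta)>0$ and $\delta_\theta(V)<\infty$ are equivalent, and they imply

$$\delta_\theta(V)=1/\kappa(\theta),\qquad \kappa(\theta)\hat\kappa(\theta)=-\log Ee^{\theta X_1}.\tag{2.1}$$

Third, Vigon's identity [14] and its dual give

$$T(u)=\int_{(u,\infty)}\hat V[0,y-u)\,\Pi_X(dy),\qquad \overline\Pi_{\hat H}\le q^{-1}\overline\Pi_X^-.\tag{2.2}$$

If $E|X_1|<\infty$, then $|EX_1|=qE\hat H_1$. If $X$ is spectrally positive, we may take $\hat H_t=t$, and then $\Pi(dx)=\overline\Pi_X^+(x)\,dx$.

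From now on,

$$\alpha=\sup\{\theta\ge0:Ee^{\theta X_1}<\infty\}.$$

By (2.2) and the subadditivity of $\hat V$, this is also the abscissa of $\Pi$. The *non-Cramér condition* is

$$\alpha=0,\qquad\text{or}\qquad 0<\alpha<\infty\ \text{ and }\ Ee^{\alpha X_1}<1.\tag{NC}$$

Equivalently, $\alpha<\infty$ and $\kappa:=\kappa(\alpha)>0$. In that case $Ee^{\alpha M}=q/\kappa$. The second form of (NC) makes sense for any killed subordinator with unbounded jumps, and the next lemma holds in that generality.

**LEMMA 2.1.** *Let $W_K$ be the renewal measure of $\mathcal H$ with its jumps larger than $K$ deleted, killed at rate $q+T(K)$.*

(i) *We have*

$$V=\sum_{j\ge0}W_K^{*(j+1)}*\Pi_K^{*j}.\tag{2.3}$$

*In particular, $W_K\le V$ with equality on $[0,K]$, and $T\le C\psi$ on $[1,\infty)$.*

(ii) *Under* (NC), *$\delta_\alpha(W_K)=1/(\kappa+\delta_\alpha(\Pi_K))$. For each $K$ there is a $\beta>\alpha$ with $\delta_\beta(W_K)\le1/\kappa$.*

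(iii) *For $u\in\mathbb R$ and $y\ge0$, we have $\psi(u+y)\ge\psi(u)\psi(y)$. Under* (NC), *for each $\beta>\alpha$,*

$$\psi(u-y)\le C_\beta e^{\beta y}\psi(u).\tag{2.4}$$

PROOF. For (i), split the path at its jumps larger than $K$. For (ii), let $c_{\mathcal H}$ be the drift of $\mathcal H$. Then

$$1/\delta_\theta(W_K)=q+T(K)-c_{\mathcal H}\theta-\int_{(0,K]}(e^{\theta y}-1)\Pi(dy)$$

whenever the right side is positive. That side is continuous in $\theta$, and at $\alpha$ it equals $\kappa+\delta_\alpha(\Pi_K)>\kappa$.

The first claim of (iii) follows from the strong Markov property. By Fekete's lemma, $-y^{-1}\log\psi(y)$ then has a finite limit. This limit is the abscissa of $V$, which equals $\alpha$ under (NC). Finally, use $\psi(u-y)\le\psi(u)/\psi(y)$. □

## 3. The two halves of convolution equivalence

**DEFINITION 3.1.** Let $0<\overline\mu(u)<\infty$ for $u\ge1$. We write $\mu\in\mathcal L^{(\alpha)}$ if $\overline\mu(u-y)/\overline\mu(u)\to e^{\alpha y}$ for every real $y$. We write $\mu\in\mathcal J$ if

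$$\lim_{K\to\infty}\limsup_{u\to\infty}\ \overline{\mu_K^{*2}}(u)/\overline\mu(u)=0.$$

The same notation is used for tails. We call these the *shift condition* and the *convolution condition*.

The class $\mathcal J$ is due to [2], where it is defined in several equivalent ways. Section 2 of that paper shows that $\mathcal J$ is closed under weak tail equivalence $\asymp$. It also shows that $\mathcal L^{(\alpha)}\cap\mathcal J$ is the convolution equivalent class $\mathcal S^{(\alpha)}$. The class $\mathcal L^{(\alpha)}$ is closed under convolution [5, Theorem 3].

**LEMMA 3.2.** (i) *If $\mu\in\mathcal J$ and $\varepsilon>0$, then $\mu_K^{*2}\preceq\varepsilon\mu_K$ for all large $K$. If $\mu$ is also finite, then $\mu^{*2}\preceq C\mu$.*

(ii) *Let $\mu\in\mathcal J\cup\mathcal L^{(\alpha)}$ have abscissa $\alpha$. For large $K$ and any $\beta>\alpha$, there is a $C$ such that*

$$\overline{\mu_K^{*j}}(u-y)\le Ce^{\beta y}\,\overline{\mu_K^{*j}}(u),\qquad j\ge1,\ u\in\mathbb R,\ y\ge0.\tag{3.1}$$

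PROOF. For large $K$, the definition gives $\overline{\mu_K^{*2}}\le\varepsilon\overline\mu$ on $[K,\infty)$. Both $\overline{\mu_K^{*2}}$ and $\overline{\mu_K}$ are constant on $(-\infty,K]$, so the first claim follows. The second holds because $\mu\preceq C\mu_K$ for finite $\mu$.

It suffices to prove (3.1) for $j=1$ and then convolve. For $\mathcal L^{(\alpha)}$ this is Potter's bound. For $\mathcal J$, part (i) with $\varepsilon=1$ gives $\overline{\mu_K}(x)\overline{\mu_K}(y)\le\overline{\mu_K}(x+y)$, and we argue as for (2.4). □

## 4. Main results

Let $\Lambda$ be a finite measure on $(0,\infty)$ with $m=\delta_\alpha(\Lambda)<\infty$. For $s>0$, define the Pollaczek–Khinchine series

$$\Phi_s(u)=\sum_{j\ge0}(s+m)^{-j-1}\,\overline{\Lambda^{*j}}(u),\qquad \Phi=\Phi_1.\tag{4.1}$$

This is the tail $\overline V$ of the compound Poisson subordinator with Lévy measure $\Lambda$ and killing rate $s+m-|\Lambda|$. For that subordinator $\kappa=s$.

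Assume (NC), and assume $E|X_1|<\infty$ if $\alpha=0$. Our standard choice of $\Lambda$ is

$$\Lambda(dx)=\begin{cases}d^{-1}\mathbf 1_{\{x>x_0\}}\overline\Pi_X^+(x)\,dx,\quad d=|EX_1|,&\alpha=0,\\[2pt] d^{-1}\mathbf 1_{\{x>x_0\}}\Pi_X(dx),\quad d=-\log Ee^{\alpha X_1},&\alpha>0.\end{cases}\tag{4.2}$$

Here $x_0\ge0$ is any number that makes $\Lambda$ finite. Put

$$R(u)=-\log\bigl(e^{\alpha u}\overline\Lambda(u)\bigr).$$

**THEOREM 4.1** (Ruin probability without convolution equivalence, $\alpha\ge0$). *Assume* (NC) *and one of the following:*

(a) *$\alpha=0$ and, for some $a\in(1,2]$, $E(X_1^-)^a<\infty$ and $R(u)=O(u^{1-1/a})$;*

(b) *$\alpha>0$, $e^{\alpha u}\overline\Pi_X^+(u)$ is nonincreasing on $[x_0,\infty)$, and $R(u)=O(\sqrt u)$.*

*Then there is a set $N\subset(0,\infty)$ with $\mathrm{Leb}(N\cap[0,u])=o(u)$ such that*

$$\psi(u)\sim Ee^{\alpha M}\,\Phi(u),\qquad u\to\infty,\ u\notin N.\tag{4.3}$$

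*If $\overline\Lambda$ is log-convex on $[x_0,\infty)$, then $N$ may be taken empty.*

The constant in (4.3) is $1$ when $\alpha=0$. It is $\alpha|EX_1|/d$ when $\alpha>0$ and $X$ is spectrally positive.

In particular, take any Lévy process with negative mean, square integrable negative jumps, and $\int_u^\infty\overline\Pi_X^+(x)\,dx\ge e^{-C\sqrt u}$ for large $u$. At most levels it obeys the classical formula (1.1) asymptotically, however irregular its claims are.

One would like to remove the growth condition. It cannot be relaxed at all.

**THEOREM 4.2** (The square root is the exact threshold, $\alpha\ge0$). *Fix $\alpha\ge0$ and a positive nondecreasing function $\omega$ with $\omega(u)\to\infty$. There are two spectrally positive Lévy processes satisfying* (NC) *with this $\alpha$, and having the same Lévy measure and the same $d$, such that:*

(i) *$e^{\alpha u}\overline\Pi_X^+(u)$ is completely monotone;*

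(ii) *$R(u)\le\omega(u)\sqrt u$ for large $u$;*

(iii) *the ratio of their ruin probabilities tends to infinity along a set of upper density one.*

*The two processes have the same $\Phi$, so* (4.3) *fails for at least one of them.*

Beyond the threshold, the series remains valid under the shift condition if we allow a vanishing change of the loading.

**THEOREM 4.3** (Shift condition only, $\alpha\ge0$). *Assume* (NC) *and $\Pi\in\mathcal L^{(\alpha)}$. Let $\Lambda$ be any finite measure on $(0,\infty)$ with $\overline\Lambda\sim T/\kappa$. Then there is a function $s(u)\to1$ such that, for all large $u$,*

$$\psi(u)=Ee^{\alpha M}\,\Phi_{s(u)}(u).\tag{4.4}$$

**THEOREM 4.4** (Convolution condition only, $\alpha\ge0$). *The following are equivalent:*

(i) (NC) *holds and $\Pi\in\mathcal J$;*

(ii) *$\psi\in\mathcal J$;*

(iii) *for every function $h$ with $h(u)\to\infty$ and $h(u)\le u/2$,*

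$$\psi(u)\sim q\int_{[0,h(u)]}T(u-y)\,V^{*2}(dy).\tag{4.5}$$

*When they hold, $\psi\asymp T$.*

REMARK 4.5. Each of the last two theorems contains (1.2). If $\Lambda\in\mathcal S^{(\alpha)}$, then $\overline{\Lambda^{*j}}\sim jm^{j-1}\overline\Lambda$. Kesten's bound then gives $\Phi_s\sim s^{-2}\overline\Lambda$ for each $s$, so (4.4) reduces to (1.2). Formula (4.5) reduces to (1.2) when $h$ grows slowly enough.

Compared with [2, Theorem 19], Theorem 4.4 replaces the side conditions by the necessary condition (NC), allows an infinite mean, and gives exact asymptotics.

## 5. Relations between $\Pi_X$ and $\Pi$

**PROPOSITION 5.1.** *Let $\alpha=0$ and $E|X_1|<\infty$, and take $\Lambda$ from* (4.2). *Then $T(x)\ge q\overline\Lambda(x)$ for $x>0$. For each $\varepsilon>0$ there is a $b_0>0$ with*

$$T(x)\le q(1+\varepsilon)\overline\Lambda(x-b_0),\qquad x\ge b_0+x_0.\tag{5.1}$$

*If $E(X_1^-)^a<\infty$ with $1<a\le2$, one may take $\varepsilon=Cz^{1-a}$ and $b_0=Cz^{2-a}$ for any $z\ge1$, with $C$ independent of $z$.*

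In this setting it follows that $\Pi\in\mathcal L^{(0)}$ if and only if $\Lambda\in\mathcal L^{(0)}$, and then $\overline\Lambda\sim T/\kappa$. For $\alpha>0$, the same statement with $\mathcal L^{(\alpha)}$ follows from [9, Proposition 5.3] and (2.1). So the explicit measure (4.2) can be used in Theorem 4.3.

The hypothesis of Theorem 4.4 can also be read from $\Pi_X$, whether or not the mean is finite.

**PROPOSITION 5.2.** *Put $A(y)=1+\int_0^y\overline\Pi_X^-(x\vee1)\,dx$ and*

$$B(u)=\int_{(u,\infty)}\frac{y-u}{A(y-u)}\,\Pi_X(dy).$$

*Then $\Pi\in\mathcal J$ if and only if $B\in\mathcal J$, and in that case $T\asymp B$.*

## 6. Examples

6.1. *Mixed exponential claims.* Let $\alpha=0$, $d=1$, $x_0=0$ and

$$\overline\Lambda(u)=\sum_np_ne^{-\beta_nu},\qquad p_1=\tfrac12,\qquad p_{n+1}=p_ne^{-n/p_n}.$$

Put $u_n=n/(p_n\beta_n)$. On $[u_{n-1},u_n]$ we have $R(u)\le\log(1/p_n)+nu/(p_nu_n)$. Hence, if $\beta_n\downarrow0$ fast enough, then $R(u)=O(\log u)$ and $\overline\Lambda(u_n)\le4p_ne^{-\beta_nu_n}$.

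Keeping only the jumps from the $n$th component gives

$$\Phi(u)\ge\frac{p_n}{1+p_n}e^{-\beta_nu/(1+p_n)},\qquad\text{so}\qquad \frac{\Phi(u_n)}{\overline\Lambda(u_n)}\ge\frac{e^{n/2}}8.$$

The tail $\overline\Lambda$ is log-convex. Therefore every Lévy process with these positive jumps, mean $-1$ and square integrable negative jumps satisfies $\psi\sim\Phi$ at all levels. For all of them, (1.2) is wrong by an unbounded factor.

6.2. *Integer claims.* Let $X$ be spectrally positive, with jumps in $\mathbb N$ and $\Pi_X\{n\}\sim c\,n^{-b}e^{-\alpha n}$, where $\alpha>0$ and $b>1$. Write $Ee^{zX_t}=e^{t\phi(z)}$, and assume $\phi(\alpha)<0$. With $z_l=\alpha+2\pi il$, a Fourier expansion gives

$$T(u)\sim c\,u^{-b}\sum_{n\in\mathbb Z}(n-u)^+e^{-\alpha n}=c\,u^{-b}\sum_{l\in\mathbb Z}z_l^{-2}e^{-z_lu}.$$

Thus $\Pi$ is nonlattice and not in $\mathcal L^{(\alpha)}$. However, $T\asymp u^{-b}e^{-\alpha u}$, so $\Pi\in\mathcal J$. Apply (4.5) with $h(u)=\sqrt u$ and $\delta_z(V)=-z/\phi(z)$ to obtain

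$$\psi(u)\sim c\,|EX_1|\,u^{-b}\sum_{l\in\mathbb Z}\frac{e^{-z_lu}}{\phi(z_l)^2}.$$

The sum is continuous in $u$, and is multiplied by $e^{-\alpha}$ when $u$ increases by $1$. In contrast, $\Phi$ is constant between integers. So (4.3) fails here, and the monotonicity in Theorem 4.1(b) cannot simply be deleted.

6.3. *Exceptional levels.* Let $X$ be spectrally positive and satisfy (NC), with $\alpha>0$ and $\overline\Pi_X^+(u)=4^{-k}e^{-\alpha u}$ on $[2^k,2^{k+1})$, $k\ge0$. Theorem 4.1(b) applies.

Since $\overline\Lambda\asymp u^{-2}e^{-\alpha u}$, we have $\Lambda\in\mathcal J$, and the first step in the proof of Theorem 4.4 gives $\Phi\asymp\overline\Lambda$. Thus $\Phi$ drops by at least a fixed proportion at each point $2^k$. But $\psi$ is continuous on $(0,\infty)$, because $\Pi$ has a density. Hence the set $N$ cannot be omitted in general.

6.4. *Notes and comments.* Bounding the supremum by geometric sums of large jumps is the method of Zachary [17] and of Zachary and Foss [18]. Theorem 4.3 is in that spirit. Proposition 5.1 rests on an overshoot bound of Lorden's type [11].

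A threshold at $e^{-\sqrt u}$ is familiar from sampling at heavy-tailed times [1, 6]. It does not appear in the ruin probability of a convolution equivalent process, where one large claim suffices.

Theorem 4.1 does not cover heavy tails with an infinite mean, although Theorems 4.3 and 4.4 do. In case (a), we prove that the exponent $1-1/a$ is optimal only for $a=2$.

## 7. Proofs

We begin with three lemmas for Theorem 4.1, whose hypotheses are assumed in them. In case (b), set $a=2$.

Let $\Lambda^\circ$ be the measure on $(0,\infty)$ with tail $e^{\alpha x_0}\overline\Lambda(x+x_0)$. Then $\delta_\alpha(\Lambda^\circ)=m$. For $v\in\mathbb R$, put

$$f_j(v)=(1+m)^{-j-1}e^{\alpha v}\,\overline{(\Lambda^\circ)^{*j}}(v),\qquad f=\sum_{j\ge0}f_j.$$

With $\varrho=m/(1+m)$, Markov's inequality gives $f_j\le(1-\varrho)\varrho^j$, so $f\le1$. Also

$$(1+m)^{-j-1}e^{\alpha v}\,\overline{\Lambda^{*j}}(v)=f_j(v-jx_0).\tag{7.1}$$

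The first lemma shows that only $o(\log(1/f))$ terms of the series matter.

**LEMMA 7.1.** *There is a $c>0$ such that, for every $\eta\in(0,1)$,*

$$f_j(v)\le C_\eta e^{-cj}f(v)^{1-\eta},\qquad j\ge0,\ v\ge0.$$

PROOF. In this proof, form $\Phi_s$ from $\Lambda^\circ$. We have $f_j(v)\le e^{-cj}e^{\alpha v}\Phi_{1/2}(v)$, where $e^{-c}=(\frac12+m)/(1+m)$.

Apply (2.3) to the subordinator associated with $\Phi_{1/2}$. This gives $\Phi_{1/2}=\sum_it_i$, where $t_i$ is the tail of $W_K^{*(i+1)}*(\Lambda_K^\circ)^{*i}$. Moreover, $\delta_\beta(W_K)\le2$ for some $\beta>\alpha$. By Markov's inequality,

$$e^{\alpha v}t_i(v)\le2\bigl(2\delta_\alpha(\Lambda_K^\circ)\bigr)^i.$$

The tail of $(\Lambda_K^\circ)^{*i}$ is at most $(1+m)^{i+1}\Phi_1$, and $\Phi_1$ satisfies (2.4). Hence also

$$e^{\alpha v}t_i(v)\le C_\beta(2+2m)^{i+1}f(v).$$

Multiply the $\eta$th power of the first bound by the $(1-\eta)$th power of the second. The result is summable in $i$ once $K$ is so large that $(2+2m)(2\delta_\alpha(\Lambda_K^\circ))^\eta<1$. □

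When $\alpha=0$, each $f_j$ is nonincreasing. The next lemma is the substitute for $\alpha>0$.

**LEMMA 7.2.** *If $\alpha>0$ and $j\ge1$, then $v^{-2j}f_j(v)$ is nonincreasing on $[2j^2/\alpha,\infty)$.*

PROOF. Let $Y_i$ be i.i.d. with law $F=\Lambda^\circ/|\Lambda^\circ|$, and let $\Sigma_j=Y_1+\dots+Y_j$. Put $e(x)=E(\Sigma_j-x\mid\Sigma_j>x)$.

By hypothesis, $F(dx)\ge\alpha\overline F(x)\,dx$ on $(0,\infty)$. So each $Y_i$ has mean at most $1/\alpha$, and so does its conditional excess over any level. Decomposing at the first passage above $x\ge0$ gives $e(x)\le j/\alpha$.

By exchangeability, as measures on $(0,\infty)$,

$$\begin{aligned}xF^{*j}(dx)&=jE(Y_j;\Sigma_j\in dx)\\&\ge\alpha jE(x-\Sigma_{j-1};\ \Sigma_{j-1}\le x<\Sigma_j)\,dx\\&=\alpha E\Bigl(\sum_{i\le j}\bigl(Y_i-(\Sigma_j-x)\bigr)^+;\ \Sigma_j>x\Bigr)dx\\&\ge\alpha\bigl(x-je(x)\bigr)\overline{F^{*j}}(x)\,dx.\end{aligned}$$

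On $[2j^2/\alpha,\infty)$ this shows that $F^{*j}(dx)\ge\frac\alpha2\overline{F^{*j}}(x)\,dx$. Therefore $e(x)\le2/\alpha$ on that interval. Inserting this improved bound gives

$$F^{*j}(dx)\ge(\alpha-2j/x)\overline{F^{*j}}(x)\,dx,$$

which is the assertion. □

We say that $F_u(v)\to c$ *in density* if, for each $\eta>0$,

$$\mathrm{Leb}\{v\in[u,2u]:|F_u(v)-c|>\eta\}=o(u).$$

If $F_u$ does not depend on $u$, a diagonal argument then gives convergence outside a set of density zero. Put

$$r=u^{1-1/a},\qquad z=u^{1/a}.$$

For $u\geq 1$ we have $rz=u$ and $r\le\sqrt u\le z$, and $z=o(u)$.

**LEMMA 7.3.** *Let $S_j=\xi_0+\dots+\xi_j$, where the $\xi_i$ are independent, $\xi_1,\xi_2,\dots$ are identically distributed, and $Ee^{\lambda|\xi_i|}<\infty$ for some $\lambda>0$. Let $0\le\varepsilon=O(1/r)$ and $0\le b=O(z/r)$, and put*

$$Q_u(v)=\sum_{j\ge0}(1+\varepsilon)^jEf_j(v-jb-S_j).$$

*Then $Q_u(v)/f(v)\to1$ in density. If $\overline\Lambda$ is log-convex on $[x_0,\infty)$, the convergence is uniform on $[u,2u]$.*

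PROOF. *Truncating the series.* By the growth assumption, there is an $A_0$ such that $f\ge f_1\ge e^{-A_0r}$ on $[u/2,3u]$. Lemma 7.1 therefore yields a nonnegative $\ell=\ell(u)=o(r)$ with

$$f_j\le e^{\ell-cj}f\qquad\text{on }[u/2,3u].\tag{7.2}$$

Choose integers $J=o(r)$ with $cJ-\ell\to\infty$. Then $f^*:=\sum_{j\le J}f_j\sim f$ uniformly on $[u/2,3u]$.

Since $J^2=o(u)$, the functions $v^{-2J}f_j(v)$, $j\le J$, are nonincreasing on that interval for large $u$. This is Lemma 7.2 if $\alpha>0$, and is obvious if $\alpha=0$. Also $Jz/u\to0$. Hence, for fixed $H$,

$$(1-o(1))f_j(v+h)\le f_j(v+y)\le(1+o(1))f_j(v-h),\tag{7.3}$$

uniformly in $j\le J$, $v\in[u,2u]$ and $|y|\le h\le Hz$. Summing over $j\le J$ shows that (7.3) also holds with $f$ in place of $f_j$.

*Bounding the shifts.* Write $D_j=jb+S_j$. Choose $A_1$ so that

$$\sum_{j>A_1r}(1+\varepsilon)^j\varrho^j=o(e^{-A_0r}).$$

By the exponential Markov inequality and $r\le z$, we can then choose $H$ so that

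$$P\Bigl(\max_{j\le A_1r}|D_j|>Hz\Bigr)=o(e^{-A_0r}).$$

Finally, $E\max_{j\le J}|D_j|=O((J+1)z/r)=o(z)$. So there is an $h=o(z)$ with $P(\max_{j\le J}|D_j|>h)\to0$.

The factor $(1+\varepsilon)^j$ is $1+o(1)$ for $j\le J$, and is bounded for $j\le A_1r$. We split $Q_u(v)$ into four parts.

- The part with $j>A_1r$ or $|D_j|>Hz$ is $o(e^{-A_0r})$, since $f_j\le\varrho^j$.
- The part with $J<j\le A_1r$ and $|D_j|\le Hz$ is $o(1)f(v-Hz)$, by (7.2) and (7.3).
- The part with $j\le J$ and $h<|D_j|\le Hz$ is $o(1)f(v-Hz)$, by (7.3).
- The part with $j\le J$ and $|D_j|\le h$ is bounded on both sides by (7.3).

Thus, uniformly on $[u,2u]$,

$$(1-o(1))f(v+h)\le Q_u(v)\le(1+o(1))f(v-h)+o(1)f(v-Hz).\tag{7.4}$$

*Averaging over the level.* The function $g(v)=2J\log v-\log f^*(v)$ is nondecreasing on $[u/2,3u]$, and its total increase there is $O(r)$. So, for $0\le y\le Hz$,

$$\frac1u\int_u^{2u}\bigl(g(v+y)-g(v-y)\bigr)\,dv\le\frac{Cyr}u=\frac{Cy}z.$$

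The integrand bounds $|\log(f(v\pm y)/f(v))|$ up to a uniform $o(1)$. Hence $\log(f(v\pm h)/f(v))$ tends to zero in mean on $[u,2u]$, while $\log(f(v-Hz)/f(v))$ is bounded in mean. Together with (7.4), this gives convergence in density.

*The log-convex case.* Shanthikumar [12] proved that a geometric sum of i.i.d. positive variables with a log-convex tail again has a log-convex tail. So $-\log f$ is concave and nonnegative on $(0,\infty)$. On $[u/2,\infty)$ its slope therefore lies between $0$ and $2A_0r/u=2A_0/z$. Now (7.4) gives uniform convergence. □

PROOF OF THEOREM 4.1. All limits in this proof are in density, or uniform in the log-convex case. By (7.1) and Lemma 7.3 with $S_j=jx_0$ and $\varepsilon=b=0$, we have $e^{\alpha v}\Phi(v)/f(v)\to1$. It remains to show that

$$e^{\alpha v}\psi(v)/f(v)\to q/\kappa.\tag{7.5}$$

(a) Here $\kappa=q$. By Proposition 5.1, $T\ge q\overline{\Lambda^\circ}$ on $(0,\infty)$. So $\mathcal H$ stochastically dominates the compound Poisson process with Lévy measure $q\Lambda^\circ$, and $\psi\ge f$.

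For the upper bound, fix $K$ with $T(K)\le qm$. Add an atom at zero to $\Pi_K$ to obtain a measure $\Pi^\dagger$ of mass $qm$. Apply (5.1) with

$$\varepsilon=Cz^{1-a}=C/r,\qquad b_0=Cz^{2-a}=Cz/r,$$

and put $b=b_0+x_0$. Then

$$\overline{\Pi^\dagger}(x)\le q(1+\varepsilon)\overline{\Lambda^\circ}(x-b),\qquad x\in\mathbb R.$$

For $x<b$ this holds because the right side equals $q(1+\varepsilon)m$.

Decompose $V$ as in (2.3), counting the fictitious jumps of size zero among the large jumps. This gives

$$qV=\sum_{j\ge0}(1+m)^{-j-1}\nu^{*(j+1)}*(\Pi^\dagger/q)^{*j}.$$

Here $\nu$ is the law of the truncated subordinator at an independent exponential time of rate $q(1+m)$. It has an exponential moment and does not depend on $u$. Thus $f\le\psi\le Q_u$, where every $\xi_i$ has law $\nu$. Lemma 7.3 gives (7.5).

(b) Let $G=\int_0^\infty P(X_t\in\cdot)\,dt$. Let $Z$ be $X$ with its jumps larger than $x_0$ deleted, and put

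$$\nu=d(1+m)\int_0^\infty e^{-d|\Lambda|t}P(Z_t\in\cdot)\,dt.$$

Since $-d=\log Ee^{\alpha Z_1}+d(m-|\Lambda|)$, we have $\delta_\alpha(\nu)=1$. The function $\theta\mapsto Ee^{\theta Z_1}$ is finite and continuous on $(0,\infty)$, so $\delta_\theta(\nu)<\infty$ for $\theta$ near $\alpha$. Splitting at the deleted jumps gives

$$G=d^{-1}\sum_{j\ge0}(1+m)^{-j-1}\nu^{*(j+1)}*\Lambda^{*j}.\tag{7.6}$$

By (2.1) and uniqueness of transforms on $(0,\alpha)$, $G$ is the convolution of $V$ with the reflection of $\hat V$. Let $\zeta$ be the measure on $[0,\infty)$ with density $\overline\Pi_{\hat H}$ and an atom at zero equal to the drift of $\hat H$. Its Laplace transform is $\hat\kappa(\theta)/\theta$, so $\zeta*\hat V$ is Lebesgue measure on $[0,\infty)$. Therefore

$$\Psi(v):=\alpha\int_v^\infty\psi(x)\,dx=\alpha q\int\overline G(v+y)\,\zeta(dy).$$

Insert (7.6), and use (7.1) and $\hat\kappa(\alpha)=d/\kappa$. This gives

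$$e^{\alpha v}\Psi(v)=\frac q\kappa\sum_{j\ge0}Ef_j\bigl(v-jx_0-Y_0-\dots-Y_j+Y'\bigr).$$

Here all the variables are independent, the $Y_i$ have law $e^{\alpha y}\nu(dy)$, and $Y'$ has law proportional to $e^{-\alpha y}\zeta(dy)$. All have two-sided exponential moments.

A fixed shift $y$ can be absorbed in $\xi_0$. So Lemma 7.3 gives

$$e^{\alpha v}\Psi(v+y)/f(v)\to(q/\kappa)e^{-\alpha y}\qquad\text{for every real }y.$$

Since $\psi$ is nonincreasing, for $y>0$,

$$\frac{\Psi(v)-\Psi(v+y)}{\alpha y}\le\psi(v)\le\frac{\Psi(v-y)-\Psi(v)}{\alpha y}.$$

Letting $y\downarrow0$ proves (7.5). □

PROOF OF THEOREM 4.2. We shall choose integers $0=l_0<l_1<\cdots$ inductively. Put $p_1=1/2$ and

$$\beta_n=2^{-l_n},\qquad u_n=\frac n{p_n\beta_n^2},\qquad v_n=nu_n,\qquad p_{n+1}=e^{-\beta_nv_n}\le\frac{p_n}2.$$

Let $\pi_l=p_n2^{-l}$ for $l_{n-1}<l<l_n$, and let $\pi_{l_n}=p_n$. Define

$$w(x)=\sum_{l\ge1}\pi_l2^{-l}\exp(-2^{-l}x),\qquad \overline\Pi_X^+(x)=e^{-\alpha x}w(x).$$

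Then (i) holds. Let $X^{(0)}$ be the compound Poisson process with these jumps, together with the negative drift that makes $\kappa(\alpha)=1$. Let

$$X^{(1)}_t=X^{(0)}_t+\sqrt2\,\mathcal B_t-\alpha t,$$

where $\mathcal B$ is an independent standard Brownian motion. Both processes have the same $d$.

For $X^{(c)}$, $c\in\{0,1\}$, we have

$$\kappa(\alpha+\theta)=1-c\theta-\sum_l\frac{\pi_l\theta}{2^{-l}-\theta},\qquad\theta\le0.$$

Thus $e^{\alpha x}V^{(c)}(dx)$ is the renewal measure of a subordinator with Lévy density $w$, drift $c$ and killing rate $1$.

Fix $n$, and write $p=p_n$ and $\beta=\beta_n$. Put

$$k(\theta)=\sum_{l\le l_n}\frac{\pi_l\theta}{2^{-l}-\theta},\qquad \sigma=\sum_{l>l_n}\pi_l\le4e^{-\beta v_n}.$$

Paths containing a jump from a component $l>l_n$ contribute mass at most $\sigma$ to this renewal measure. The remaining paths contribute a measure with transform $1/(1+\sigma-c\theta-k(\theta))$.

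The roots $\gamma_i$ of the denominator are positive and simple, and they interlace the poles of $k$. Exactly one root, say $\gamma^{(c)}$, is smaller than $\beta$. By partial fractions, the remaining measure has density $\sum_iA_ie^{-\gamma_ix}$ on $(0,\infty)$, where $A_i=1/(c+k'(\gamma_i))>0$ and $\sum_iA_i/\gamma_i\le1$. It follows that, for $0\le u\le v_n$,

$$0\le e^{\alpha u}\overline{V^{(c)}}(u)-\frac{e^{-\gamma^{(c)}u}}{(\alpha+\gamma^{(c)})(c+k'(\gamma^{(c)}))}\le5e^{-\beta u}.\tag{7.7}$$

Now let $l_n\to\infty$ with $l_1,\dots,l_{n-1}$ fixed. Then $p$ is fixed, and the estimates below are uniform in the later choices $l_{n+1},l_{n+2},\dots$. On $[0,\beta)$,

$$k(\theta)=\frac{p\theta}{\beta-\theta}+O(\beta l_n),\qquad k'(\theta)=\frac{p\beta}{(\beta-\theta)^2}+O(l_n).$$

Hence $\gamma^{(c)}\sim\beta/(1+p)$ for both values of $c$, and $k'\sim(1+p)^2/(p\beta)$ between the two roots. Since $k(\gamma^{(0)})-k(\gamma^{(1)})=\gamma^{(1)}$, we obtain

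$$\gamma^{(0)}-\gamma^{(1)}\sim\frac{p\beta^2}{(1+p)^3}.$$

The two prefactors in (7.7) are asymptotically equal, and are at least a constant multiple of $\beta$. Moreover, $(\beta-\gamma^{(c)})u_n$ is of order $1/\beta$. So the error in (7.7) is relatively negligible on $[u_n,v_n]$. For large $l_n$, therefore,

$$\overline{V^{(1)}}(u)\big/\overline{V^{(0)}}(u)\ge\tfrac12e^{n/9},\qquad u_n\le u\le nu_n.$$

This gives (iii).

For (ii), note that $\beta_n\sqrt u=np_n^{-1/2}\sqrt{u/v_n}$. Since $\omega\to\infty$, we can take $l_n$ so large that also $\beta_nu\le\frac13\omega(u)\sqrt u$ on $[1,v_n]$.

Let $v_{n-1}\le u\le v_n$. In $w(u)$, keep only the term with $2^{l-1}<u\le2^l$ if $u\le1/\beta_n$, and only the term $l=l_n$ otherwise. This gives $w(u)\ge p_nu^{-2}e^{-\beta_nu}/12$. Since $e^{\alpha u}\overline\Lambda(u)\ge w(u)/d$ for $u\ge x_0$, we conclude that

$$R(u)\le C+2\log u+\beta_{n-1}v_{n-1}+\beta_nu\le\omega(u)\sqrt u$$

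for large $u$. □

PROOF OF THEOREM 4.3. We first compare two killed subordinators that satisfy (NC) and have Lévy measures in $\mathcal L^{(\alpha)}$. Primes refer to the second one. We claim that

$$\limsup_{u\to\infty}\frac{T(u)/\kappa}{T'(u)/\kappa'}<1\quad\Longrightarrow\quad\limsup_{u\to\infty}\frac{\kappa\overline V(u)}{\kappa'\overline{V'}(u)}<1.\tag{7.8}$$

Choose $\theta\in(0,1)$ with $T/\kappa\le\theta^3T'/\kappa'$ eventually. Choose $K_0$ with $\delta_\alpha(W'_{K_0})>\theta/\kappa'$. By Fatou's lemma, the tail of $W'_{K_0}*\Pi'_{K_0}$ is eventually at least $\theta T'/\kappa'$. So, for a large $K\ge K_0$,

$$\Pi_K/\kappa\preceq\theta^3\,\Pi'_K/\kappa'\preceq\theta^2\,W'_{K_0}*\Pi'_{K_0}.\tag{7.9}$$

Let $Z_j$ be the tail of $\kappa W_K^{*(j+1)}*\Pi_K^{*j}$, so that $\kappa\overline V=\sum_jZ_j$. Define $Z'_j$ likewise. Take $\beta>\alpha$ as in Lemma 2.1(ii), valid for both subordinators. By (3.1), (7.9) and (2.3),

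$$Z_j\le C\kappa^{-j}\,\overline{\Pi_K^{*j}}\le C\theta^{2j}\,\overline{V'},\qquad j\ge1.$$

Also $Z_0(u)=O(e^{-\beta u})=o(\overline{V'}(u))$.

For fixed $j\ge1$, we have $\Pi_K^{*j}\in\mathcal L^{(\alpha)}$. Dominated convergence gives $Z_j\sim\kappa\,\delta_\alpha(W_K)^{j+1}\overline{\Pi_K^{*j}}$, and similarly for $Z_j'$. Hence

$$\limsup_{u\to\infty} Z_j(u)/Z'_j(u)\le\theta^{3j}/\theta^{j+1}\le\theta.$$

Use this estimate for $j\le J$ and the geometric bound for $j>J$. Letting $J\to\infty$ proves (7.8).

Now let $0<s<1<t$, and apply (7.8) to the subordinators associated with (4.1). For large $u$,

$$\Phi_t(u)<t\Phi_t(u)<\kappa\overline V(u)<s\Phi_s(u)<\Phi_s(u).$$

The map $s\mapsto\Phi_s(u)$ is continuous and strictly decreasing. So $\kappa\overline V(u)=\Phi_{s(u)}(u)$ with $s(u)\to1$, which is (4.4). □

PROOF OF THEOREM 4.4. Let $\psi_{j,K}$ be $q$ times the tail of the $j$th term of (2.3). For $u\ge2K$, put

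$$\Gamma_K(u)=q\int_{[0,K]}T(u-y)V^{*2}(dy).$$

Since $W_K=V$ on $[0,K]$, we have $\Gamma_K\le\psi_{1,K}\le\psi$. Also $\Gamma_K$ increases with $K$. By a diagonal argument, (iii) is therefore equivalent to

$$\lim_{K\to\infty}\liminf_{u\to\infty}\Gamma_K(u)/\psi(u)=1.\tag{7.10}$$

(i) ⇒ (ii). Choose a large $K$ with $\Pi_K^{*2}\preceq(\kappa/2)\Pi_K$. Then $\Pi_K^{*j}\preceq C(\kappa/2)^j\Pi_K$ for all $j\ge0$. By (3.1) and Lemma 2.1(ii), $\psi_{j,K}\le C2^{-j}\overline{\Pi_K}$. Thus $\psi\asymp T$, and so $\psi\in\mathcal J$.

(ii) ⇒ (NC). By Lemma 3.2, $V^{*2}\preceq CV$. Hence $\delta_\theta(V)\le C$ whenever $\theta\ge0$ and $\delta_\theta(V)$ is finite. The abscissa $\gamma\le\alpha$ of $V$ is finite by Lemma 2.1(iii). Monotone convergence gives $\delta_\gamma(V)<\infty$, that is, $\kappa(\gamma)>0$. If $\gamma<\alpha$, continuity would give $\kappa(\theta)>0$ for some $\theta>\gamma$, which is impossible. So $\gamma=\alpha$ and (NC) holds.

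(ii) ⇒ (iii). Recall that $V_K$ is the restriction of $V$ to $(K,\infty)$. We have $\Pi_K\preceq CV_K$, with $C$ independent of $K$. Given $\varepsilon>0$, take $K$ with $V_K^{*2}\preceq\varepsilon V$. Then

$$\sum_{j\ge2}W_K^{*(j+1)}*\Pi_K^{*j}=W_K^{*2}*\Pi_K^{*2}*V\preceq C\varepsilon V^{*4}\preceq C'\varepsilon V,$$

where $C'$ does not depend on $\varepsilon$ or $K$.

Take $\beta$ from Lemma 2.1(ii). Then $\psi_{0,K}(u)=O(e^{-\beta u})=o(\psi(u))$. By (2.4), for $u\ge2L$,

$$\psi_{1,K}(u)\le\Gamma_L(u)+C_K\psi(u)\int_{(L,\infty)}e^{\beta y}W_K^{*2}(dy).$$

Let $u\to\infty$, then $L\to\infty$, and then $\varepsilon\to0$. This gives (7.10).

(iii) ⇒ (i). By (7.10), there is a $K$ with $\psi(u)\le CT(u-K)$ for large $u$. Hence

$$\psi(u)\le\psi(u+K)/\psi(K)\le CT(u),$$

and so $\psi\asymp T$. Moreover, for every $K\ge1$ and $u\ge2K$,

$$\psi(u)-\Gamma_K(u)\ge\psi_{2,K}(u)\ge q(q+T(1))^{-3}\,\overline{\Pi_K^{*2}}(u).$$

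Thus (7.10) gives $\Pi\in\mathcal J$. Then $\psi\in\mathcal J$, and we have seen that this implies (NC). □

PROOF OF PROPOSITION 5.1. Let $O_y$ be the overshoot of $\hat H$ above $y$. Wald's identity gives $(d/q)\hat V[0,y]=y+EO_y$, and $EO_y=o(y)$ by the elementary renewal theorem. So for each $\varepsilon>0$ there is a $b_0$ with

$$y\le(d/q)\hat V[0,y)\le(1+\varepsilon)(y+b_0),\qquad y>0.$$

Inserting these bounds in (2.2) gives the first two assertions.

Put $t(x)=\int_x^\infty\overline\Pi_{\hat H}(v)\,dv$. The $\hat V$-measure of unit intervals is bounded, so the compensation formula gives

$$EO_y=\int_{[0,y]}t(y-x)\hat V(dx)\le C\Bigl(1+\int_0^yt(x)\,dx\Bigr).$$

By (2.2) and the moment assumption, $t(x)\le C(1+x)^{1-a}$, and $t$ is integrable when $a=2$. Therefore, for $z\ge1$,

$$EO_y\le C(1+y)^{2-a}\le C\bigl(z^{2-a}+z^{1-a}(1+y)\bigr).$$

This gives the last assertion. □

PROOF OF PROPOSITION 5.2. The proof of [9, Proposition 5.4] shows, without any regularity assumption, that $\hat V[0,y]\asymp y/A(y)$ on $[1,\infty)$. By subadditivity, $\hat V[0,y)\ge cy$ on $(0,1]$. So (2.2) gives

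$$cB(u)\le T(u)\le CB(u-1),\qquad u\ge2.$$

The function $B$ is nonincreasing, because $A$ is positive and concave. If either $T$ or $B$ is in $\mathcal J$, then (3.1) removes the shift and gives $T\asymp B$. The other is then in $\mathcal J$ as well. □
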